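\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newcommand{\OPT}{\textnormal{OPT}}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\Mnat}{M$^\natural$}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}[section]

\title{Tight Bounds for Incremental--Decremental Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a system is converted to a new technology one element at a time, the converted part gains value while the remaining part loses it. How well can a single order of conversion serve all intermediate stages? Disser, Klimm, Lutz, and Strubberg formalized this question as incremental--decremental maximization. They placed the optimal competitive ratio between $2$ and $2.582$ for monotone submodular functions, and between $5/4$ and $2$ for gross substitutes. Their bounds for submodular functions of curvature $c$ differ for every $c\in(0,1]$.

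We close all three gaps for deterministic algorithms. The optimal ratio is $2$ for submodular functions, $2/(2-c)$ under curvature $c$, and $5/4$ for gross substitutes. The ratio $2$ is achieved in polynomial time; the other two guarantees are information-theoretic.

One rule attains all three bounds: sort the elements by a point of \emph{maximum} Euclidean norm in the base polytope of the objective. For submodular functions, we analyze this rule by reflecting coordinates across a threshold, one scale at a time. For gross substitutes, we show that maximality of the norm yields two price vectors that certify the guarantee.
\end{abstract}

\section{Introduction}

Incremental maximization asks for an order in which to build a solution so that every partial solution is competitive for its size. Guarantees of this kind are known for matchings~\cite{HR02}, matroid intersection~\cite{FKM13}, monotone submodular functions~\cite{NWF78,BBBCDL26}, and broader classes of monotone objectives~\cite{BDGH22,DKSW23,DW25}. In all of these settings, adding an element does no harm.

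This changes when an existing system is converted, as when a pipeline network is switched from natural gas to hydrogen. An element that joins the new system leaves the old one. The new system wants its valuable elements early, the old system wants to keep its valuable elements until the end, and these may be the same elements. This leads to the following question:
\begin{quote}
\emph{How much value is lost by committing to one order of conversion, compared with choosing the best converted set separately at every stage?}
\end{quote}

Disser, Klimm, Lutz, and Strubberg~\cite{DKLS25} introduced this problem and gave upper and lower bounds for several classes of functions. We determine the exact answer for submodular functions of every curvature and for gross substitutes.

\subsection{The Model}

Let $E$ be a set of $n$ elements, and let $h,g:2^E\to\R_{\ge0}$ be monotone functions describing the new and the old system. Once the elements of $S$ have been converted, the total value is
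\[
    f(S)=h(S)+g(E\setminus S).
\]
A solution is an ordering of $E$, and $S_k$ denotes its first $k$ elements. With $\OPT_k=\max\{f(O):|O|=k\}$, the ordering is \emph{$\rho$-competitive} if $\rho f(S_k)\ge\OPT_k$ for every $k=1,\dots,n$. Algorithms are deterministic, and computation is unrestricted unless we say otherwise.

We write $\varphi(e\mid X)=\varphi(X+e)-\varphi(X)$ for marginal values and $w(X)=\sum_{e\in X}w_e$ for $w\in\R^E$. The vector $w$ also stands for the modular function $X\mapsto w(X)$, and $\sd$ is the symmetric difference. Both $h$ and $g$ are taken from one of the following classes.
\begin{itemize}
\item \textbf{Submodular, with bounded curvature.} A function $\varphi$ is \emph{submodular} if $\varphi(e\mid X)\ge\varphi(e\mid Y)$ whenever $X\subseteq Y$ and $e\notin Y$. It has \emph{curvature at most $c$}~\cite{CC84} if $\varphi(e\mid X)\ge(1-c)\varphi(e\mid\varnothing)$ whenever $e\notin X$. Every monotone submodular function has curvature at most $1$.

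\item \textbf{Gross substitutes.} The gross substitutes condition~\cite{KC82} is equivalent to \emph{\Mnat-concavity}~\cite{FY03}: for all $X,Y\subseteq E$ and $i\in X\setminus Y$, there is $j\in(Y\setminus X)\cup\{\bot\}$ with
\begin{equation}\label{eq:exchange}
    \varphi(X)+\varphi(Y)\le\varphi(X-i+j)+\varphi(Y+i-j).
\end{equation}
Adding or removing $\bot$ leaves a set unchanged. Such functions are submodular.
\end{itemize}

In both cases $f$ is submodular, but in general it is not monotone. We assume $h(\varnothing)=g(\varnothing)=0$, since adding a nonnegative constant to $f$ preserves $\rho$-competitiveness for $\rho\ge1$. Exchanging $h$ with $g$ gives the \emph{mirrored} instance, whose objective is $X\mapsto f(E\setminus X)$. Its solutions are the reversed orderings.

\begin{table}[t]
\centering
\begin{tabular}{@{}lccl@{}}
\toprule
 & lower bound~\cite{DKLS25} & upper bound~\cite{DKLS25} & this paper\\
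\midrule
submodular & $2$ & $1+\frac{e}{e-1}\approx2.582$ & $2$ \ (Thm.~\ref{thm:greedy})\\[3pt]
curvature $c$ & $\frac{2}{2-c}$ & $1+\frac{ce^c}{e^c-1}$ & $\frac{2}{2-c}$ \ (Thm.~\ref{thm:curvature})\\[3pt]
gross substitutes & $5/4$ & $2$ & $5/4$ \ (Thm.~\ref{thm:gs})\\
\bottomrule
\end{tabular}
\caption{Competitive ratios. The earlier upper bounds and Theorem~\ref{thm:greedy} use polynomial time. Theorems~\ref{thm:curvature} and~\ref{thm:gs} are information-theoretic.}
\label{tab:overview}
\end{table}

\subsection{Results and Techniques}

We match the lower bounds of~\cite{DKLS25} in all three rows of Table~\ref{tab:overview}. Our first result covers submodular functions.

\medskip\noindent
\textbf{Main Result 1 (Tight submodular bound; see Thms.~\ref{thm:curvature-lb}--\ref{thm:greedy}).}
\emph{For every $c\in[0,1]$, the optimal competitive ratio for monotone submodular functions of curvature at most $c$ is $2/(2-c)$. Without a bound on the curvature, the optimal ratio $2$ is achieved with $O(n^2)$ value queries.}
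\medskip

The ratio $2$ has a short proof: run the greedy algorithm on $f$, starting from the less valuable end of the conversion. The difficulty lies in the case $c<1$, where large modular parts of $h$ and $g$ dictate most of the ordering and the guarantee must approach $1$ as $c\to0$.

Here we choose the ordering globally, so that the sum of its squared marginal values is as large as possible. Its vector $\delta$ of marginals is a point of maximum norm in the base polytope of $f$. To compare a prefix $S$ with another set $O$, we reflect the coordinates of $\delta$ in $O\sd S$ across the threshold that defines $S$. Maximality of the norm then gives a quadratic inequality. One such inequality is too weak, because large coordinates hide small ones. We therefore reflect the coordinates in order of increasing size, and combine the resulting inequalities into a linear one.

The same ordering is optimal for gross substitutes.

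\medskip\noindent
\textbf{Main Result 2 (Tight gross substitutes bound; see Thms.~\ref{thm:gs-lb} and~\ref{thm:gs}).}
\emph{The optimal competitive ratio for monotone gross substitutes functions is $5/4$.}
\medskip

This proof assigns two prices to every element, one for $h$ and one for $g$. They certify that departing from the prefix cannot gain much for either function. We require the two prices of each element to lie in a convex region defined by a quadratic inequality, and we enlarge all regions by the least factor for which such prices exist. If this factor exceeds $1$, then some set is tight for both functions at once. Moving that set to the front produces a point of larger norm, which is impossible.

\paragraph{Discussion.}
The ordering depends only on $f$. It does not use the curvature, the class of the instance, or the decomposition into $h$ and $g$. Our main inequality, Lemma~\ref{lem:reflection}, holds for every submodular function, including non-monotone functions and functions with negative values.

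\paragraph{Open Problems.}
We find the ordering by exhaustive search. Can the ratios $2/(2-c)$ for $c<1$ and $5/4$ be approached in polynomial time? We also do not determine the optimal ratios for randomized algorithms, or for the functions of bounded generic submodularity ratio that are studied in~\cite{DKLS25}.

\subsection{Related Work}

\paragraph{Incremental Maximization.}
The upper bounds of~\cite{DKLS25} come from a double-greedy algorithm that builds the ordering from both ends. The case $g\equiv0$ is incremental maximization~\cite{BDGH22}. There, the greedy ordering is optimal for gross substitutes~\cite{PL17} and $e/(e-1)$-competitive for submodular functions~\cite{NWF78}. Bienkowski et al.~\cite{BBBCDL26} improved the latter ratio to $1.373$ with unrestricted computation. These guarantees need a monotone objective.

\paragraph{Squared Weights.}
The idea of maximizing a sum of squares in order to serve all cardinalities is due to Hassin and Rubinstein~\cite{HR02}. They showed that a matching that maximizes the sum of squared weights is within a factor $\sqrt2$ of optimal for every cardinality bound. Their result extends to matroid intersection~\cite{FKM13} and, with other factors, to general independence systems~\cite{KM13}; see~\cite{MSS18} for randomized solutions. In those works the weights are fixed and nonnegative. We square marginal values, which depend on the ordering and may be negative.

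\paragraph{Base Polytopes and Discrete Convexity.}
The level sets of the \emph{minimum}-norm point of a base polytope minimize the submodular function at their respective cardinalities~\cite{Fuj80}. Our results can be read as an approximate counterpart for maximization. We use Edmonds' greedy theorem~\cite{Edm70}, the Lov\'asz extension~\cite{Lov83}, and the exchange and intersection theorems for \Mnat-concave functions~\cite{Mur03,Mur21}.

\section{The Tight Submodular Bound}
\label{sec:submodular}

Section~\ref{sec:sub-lb} recalls why the ratio $2/(2-c)$ cannot be improved. Sections~\ref{sec:ordering} and~\ref{sec:reflection} define the max-norm ordering and show that it attains this ratio. Section~\ref{sec:greedy} gives the efficient algorithm. The proof of the main inequality is in Appendix~\ref{app:submodular}.

\subsection{The Impossibility Result for Submodular Functions}
\label{sec:sub-lb}

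The following bound is due to~\cite{DKLS25}. We include a short instance for completeness.

\begin{theorem}[\cite{DKLS25}]\label{thm:curvature-lb}
No algorithm has competitive ratio below $2/(2-c)$ for monotone submodular functions of curvature at most $c$.
\end{theorem}
\begin{proof}
Let $E$ consist of one large element $e$ and $m\ge1$ small elements. If $X$ contains a fraction $t$ of the small elements, put $h(X)=g(X)=t$ when $e\notin X$, and $h(X)=g(X)=1+(1-c)t$ when $e\in X$. These functions are monotone and submodular with curvature $c$. We have $f(\{e\})=f(E-e)=2$, whereas $f(\{e'\})=f(E-e')=2-c+c/m$ for every small element $e'$. Since $e$ cannot be both first and last, every ordering has value $2-c+c/m$ at $k=1$ or at $k=n-1$. Now let $m\to\infty$.
\end{proof}

\subsection{The Max-Norm Ordering}
\label{sec:ordering}

The \emph{base polytope} of a submodular function $\varphi$ is
\[
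    B(\varphi)=\bigl\{a\in\R^E:\ a(X)\le\varphi(X)-\varphi(\varnothing)\text{ for all }X,\quad a(E)=\varphi(E)-\varphi(\varnothing)\bigr\}.
\]
The \emph{marginal vector} of $\varphi$ along an ordering assigns to each element its marginal value with respect to its predecessors. By Edmonds' theorem~\cite{Edm70}, the marginal vectors are exactly the vertices of $B(\varphi)$. Moreover, if an ordering lists the elements by nonincreasing $w_e$, then its marginal vector maximizes $w\cdot a$ over $a\in B(\varphi)$.

\begin{definition}
Fix a point $\delta\in B(f)$ of maximum Euclidean norm. A \emph{max-norm ordering} lists the elements by nonincreasing $\delta_e$, with ties broken arbitrarily.
\end{definition}

The norm is maximized at a vertex, so $\delta$ can be found by trying all orderings.

\begin{theorem}\label{thm:curvature}
If $h$ and $g$ are monotone submodular with curvature at most $c$, then every max-norm ordering is $2/(2-c)$-competitive.
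\end{theorem}

The analysis compares $f$ with the modular function $\delta$. Define the \emph{gap function}
\[
    \Gamma(X)=f(X)-f(\varnothing)-\delta(X).
\]
It is submodular and nonnegative, and $B(f)=\delta+B(\Gamma)$. The choice of $\delta$ therefore says that
\begin{equation}\label{eq:maxnorm}
    \|\delta+\alpha\|\le\|\delta\|\qquad\text{for all }\alpha\in B(\Gamma).
\end{equation}
Call $Z$ a \emph{$\tau$-level set} of a vector $w$ if $\{e:w_e>\tau\}\subseteq Z\subseteq\{e:w_e\ge\tau\}$. We abbreviate these two bounding sets as $\{w>\tau\}$ and $\{w\ge\tau\}$.

\begin{lemma}\label{lem:levels}
The marginal vector of $f$ along every max-norm ordering is $\delta$. Consequently, $\Gamma$ vanishes on every level set of $\delta$.
\end{lemma}
\begin{proof}
Let $a$ be the marginal vector. Edmonds' theorem gives $\delta\cdot a\ge\|\delta\|^2$, and $\|a\|\le\|\delta\|$ by the choice of $\delta$. Hence $\|a-\delta\|^2\le0$. Every level set is a prefix of some max-norm ordering, and the marginals telescope on a prefix.
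\end{proof}

From now on, fix a max-norm ordering and a prefix $S=S_k$. Let $\theta$ be the $\delta$-value of its last element, so that $S$ is a $\theta$-level set. For $O\subseteq E$, put
\[
    \dist(O)=\sum_{e\in O\sd S}|\delta_e-\theta|.
\]
If $|O|=k$, then $\delta(S)-\delta(O)=\dist(O)$. Since $\Gamma(S)=0$, we obtain
\begin{equation}\label{eq:regret}
    f(O)-f(S)=\Gamma(O)-\dist(O).
\end{equation}
Both of our sharp guarantees follow by bounding $\Gamma(O)$ in terms of $\dist(O)$.

All points of $B(\Gamma)$ have coordinate sum zero, so subtracting $\theta$ from every coordinate of $\delta$ preserves~\eqref{eq:maxnorm}. It also preserves the family of level sets. When proving such bounds, we may therefore keep $\Gamma$ fixed and \emph{shift $\delta$ so that $\theta=0$}.

Finally, let $y$ and $-z$ be the marginal vectors of $h$ and of $X\mapsto g(E\setminus X)$ along our ordering. Thus $y_e\ge0$ is the marginal value of $e$ under $h$ given its predecessors, and $z_e\ge0$ is its marginal value under $g$ given its successors. Before shifting, $\delta=y-z$. The gap function splits as $\Gamma=\Gamma_1+\Gamma_2$, where
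\begin{equation}\label{eq:split}
    \Gamma_1(X)=h(X)-y(X)\ge0,\qquad
    \Gamma_2(X)=g(E\setminus X)-z(E\setminus X)\ge0.
\end{equation}

\subsection{The Reflection Inequality}
\label{sec:reflection}

The next lemma uses only the submodularity of $f$.

\begin{lemma}[Reflection inequality]\label{lem:reflection}
For every $O\subseteq E$, we have $\Gamma(O)\le2\dist(O)$.
\end{lemma}
\begin{proof}[Proof sketch]
Take $\theta=0$, and list $O\sd S$ as $d_1,\dots,d_m$ by nondecreasing $r_i=|\delta_{d_i}|$. Switch these elements one at a time to pass from $S$ to $O$, and let $\gamma_i$ be the change in $\Gamma$ at step $i$. Let $w^i$ be $\delta$ with the signs of its coordinates $d_1,\dots,d_i$ reversed. Since $\|w^i\|=\|\delta\|$, inequality~\eqref{eq:maxnorm} bounds the Lov\'asz extension of $\Gamma$ at $w^i$ by $2\sum_{j\le i}r_j^2$. Submodularity shows that step $j$ raises this extension by at least $r_j\gamma_j$. Thus $\sum_{j\le i}r_j(\gamma_j-2r_j)\le0$ for every $i$. The $r_j$ are nondecreasing, so summation by parts removes the factors $r_j$.
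\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curvature}]
Let $|O|=k$. The curvature bound and subadditivity give
\[
    y(O)\ge(1-c)\sum_{e\in O}h(\{e\})\ge(1-c)h(O),
\]
and likewise $z(E\setminus O)\ge(1-c)g(E\setminus O)$. By~\eqref{eq:split}, $\Gamma(O)\le cf(O)$. Identity~\eqref{eq:regret} and Lemma~\ref{lem:reflection} now give
\[
    f(O)-f(S)\le\tfrac12\Gamma(O)\le\tfrac c2f(O).\qedhere
\]
\end{proof}

\subsection{An Efficient Algorithm for Ratio 2}
\label{sec:greedy}

For $c=1$, the standard greedy estimate~\cite{NWF78} already gives the optimal ratio, provided that it is applied to $f$ and in the right direction.

\begin{theorem}\label{thm:greedy}
For monotone submodular $h$ and $g$, a $2$-competitive ordering can be computed in polynomial time with $O(n^2)$ value queries.
\end{theorem}
\begin{proof}
By mirroring, assume $h(E)\ge g(E)$. Repeatedly append an element of largest marginal value under $f$, even if this value is negative. The resulting marginals $a_1\ge\dots\ge a_n$ are nonincreasing because $f$ is submodular. Fix $k$ and a set $O$ of size $k$.

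If $a_k<0$, then all later marginals are negative. Hence
\[
    f(S_k)\ge f(E)=h(E)\ge\tfrac12\bigl(h(E)+g(E)\bigr)\ge\tfrac12f(O).
\]
If $a_k\ge0$, then $f(e\mid S_k)\le a_k$ for all $e\notin S_k$, and $ka_k\le f(S_k)-f(\varnothing)$. Hence
\[
    h(O)\le f(S_k\cup O)\le f(S_k)+ka_k\le2f(S_k)-g(E).
\]
Adding $g(E\setminus O)\le g(E)$ gives $f(O)\le2f(S_k)$.
\end{proof}

\section{The Tight Gross Substitutes Bound}
\label{sec:gs}

We first recall the lower bound. We then reduce the matching upper bound to the existence of suitable prices, and show that these prices exist. Appendix~\ref{app:gs} proves the supporting lemmas.

\subsection{The Impossibility Result for Gross Substitutes}

This bound is also due to~\cite{DKLS25}, and three elements suffice to show it.

\begin{theorem}[\cite{DKLS25}]\label{thm:gs-lb}
No algorithm has competitive ratio below $5/4$ for monotone gross substitutes functions.
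\end{theorem}
\begin{proof}
On $E=\{1,2,3\}$, let
\[
    h(X)=2\cdot\mathbf 1[X\cap\{1,2\}\ne\varnothing]+\mathbf 1[3\in X],\qquad
    g(X)=2\cdot\mathbf 1[X\cap\{2,3\}\ne\varnothing]+\mathbf 1[1\in X].
\]
Each is a unit-demand function plus an additive function on the remaining element, and so is gross substitutes. We have $f(\{2\})=f(\{1,3\})=5$, and every other set of size one or two has value $4$. The two optimal sets are not nested.
\end{proof}

\subsection{Framework for the Upper Bound: Prices}
\label{sec:prices}

\begin{theorem}\label{thm:gs}
If $h$ and $g$ are monotone gross substitutes functions, then every max-norm ordering is $5/4$-competitive.
\end{theorem}

We keep the notation of Section~\ref{sec:ordering}. Both $\Gamma_1$ and $\Gamma_2$ are now \Mnat-concave. Our first observation is that each of them alone satisfies the reflection inequality with factor $1$, at every level.

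\begin{definition}
Let $\Phi$ be nonnegative and \Mnat-concave, and let $w\in\R^E$. The pair $(\Phi,w)$ is \emph{stable} if, for every $\tau\in\R$ and every $\tau$-level set $Z$ of $w$,
\begin{equation}\label{eq:stable}
    \Phi(X)\le\sum_{e\in X\sd Z}|w_e-\tau|\qquad\text{for all }X\subseteq E.
\end{equation}
\end{definition}

In a stable pair, $\Phi$ vanishes on all level sets of $w$, including $\varnothing$ and $E$. Inequality~\eqref{eq:stable} says that $Z$ maximizes $\Phi(X)+w(X)-\tau|X|$. Stability is preserved if $w$ is shifted by a constant or multiplied by some $\lambda\ge1$.

\begin{lemma}\label{lem:stable}
The pairs $(\Gamma_1,\delta)$ and $(\Gamma_2,\delta)$ are stable.
\end{lemma}

Adding the two inequalities only recovers the factor $2$ of Lemma~\ref{lem:reflection}. To improve it, we show that $\Gamma_1$ and $\Gamma_2$ cannot both use the full distance of the same element. Put $x_e=|\delta_e-\theta|$.

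\begin{definition}
A pair of vectors $p,q\in\R^E_{\ge0}$ is \emph{valid} if $\Gamma_1(X)\le p(X\sd S)$ and $\Gamma_2(X)\le q(X\sd S)$ for all $X\subseteq E$.
\end{definition}

By Lemma~\ref{lem:stable}, the pair $p=q=x$ is valid. We measure the two prices of an element by
\[
    N(a,b)=\frac{a^2+ab+b^2}{a+b}\quad(a,b\ge0),\qquad N(0,0)=0.
\]
The function $N$ is continuous and strictly increasing in each argument. It satisfies
\begin{equation}\label{eq:N}
    \max\{a,b\}\le N(a,b)\le a+b
    \qquad\text{and}\qquad
    a+b\le\tfrac43N(a,b).
\end{equation}
The main step of the proof is the following statement.

\begin{proposition}[Existence of prices]\label{prop:prices}
There is a valid pair $p,q$ with $N(p_e,q_e)\le x_e$ for every $e\in E$.
\end{proposition}

We also need to compare the gap of $O$ with the value of the prefix. This is where the monotonicity of $h$ and $g$ enters.

\begin{lemma}\label{lem:value}
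If $|O|=|S|$, then $\Gamma(O)\le f(S)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:gs}]
Let $|O|=k$. Proposition~\ref{prop:prices} and~\eqref{eq:N} give
\[
    \Gamma(O)\le p(O\sd S)+q(O\sd S)\le\tfrac43\dist(O).
\]
By~\eqref{eq:regret} and Lemma~\ref{lem:value}, $f(O)-f(S)\le\frac14\Gamma(O)\le\frac14f(S)$.
\end{proof}

\subsection{Constructing the Prices}
\label{sec:construct}

Shift $\delta$ so that $\theta=0$. Let $\lambda$ be the smallest number in $[1,3/2]$ for which some valid pair satisfies
\begin{equation}\label{eq:lambda}
    N(p_e,q_e)\le\lambda x_e\qquad\text{for all }e\in E.
\end{equation}
The pair $p=q=x$ works for $\lambda=3/2$, and the minimum exists by compactness. We must show that $\lambda=1$. The first lemma describes what could prevent a further decrease of $\lambda$.

\begin{lemma}[A common tight set]\label{lem:tight}
If $\lambda>1$, there are a valid pair $p,q$ satisfying~\eqref{eq:lambda} and a set $O$ such that, with $D=O\sd S$,
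\begin{enumerate}
\item[(a)] $\Gamma_1(O)=p(D)$ and $\Gamma_2(O)=q(D)$;
\item[(b)] $N(p_e,q_e)=\lambda x_e$ for all $e\in D$, and $x_e>0$ for some $e\in D$.
\end{enumerate}
\end{lemma}

The second lemma moves a tight set to the front, for one function at a time. Its part~(ii) will ensure that the moves for the two functions do not work against each other.

\begin{lemma}[Moving a tight set to the front]\label{lem:move}
Let $(\Phi,w)$ be stable, let $S$ be a $0$-level set of $w$, and let $O\subseteq E$. Let $u\in\R^E$ satisfy $u_e=w_e$ for $e\notin O\sd S$, and let $u_e$ lie between $0$ and $w_e$ for $e\in O\sd S$. If both $S$ and $O$ maximize $\Phi+u$, then there is $\alpha\in B(\Phi)$ such that $u'=u+\alpha$ satisfies:
\begin{enumerate}
\item[(i)] $u'\ge0$ on $O$, and $u'\le0$ on $E\setminus O$;
\item[(ii)] $\alpha\ge0$ on $O\cap S$, and $\alpha\le0$ on $E\setminus(O\cup S)$;
\item[(iii)] $\|u'\|\ge\|u\|$.
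\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:prices}]
Suppose $\lambda>1$, and take $p,q,O,D$ from Lemma~\ref{lem:tight}. Let $\sigma_e=1$ for $e\in S$ and $\sigma_e=-1$ otherwise, so that $\delta_e=\sigma_ex_e$. Define
\[
    (u_e,v_e)=
    \begin{cases}
        (\sigma_ep_e,\ \sigma_eq_e)&\text{if }e\in D,\\
        (\lambda\delta_e,\ \lambda\delta_e)&\text{if }e\notin D.
    \end{cases}
\]
By~\eqref{eq:N} and~\eqref{eq:lambda}, we have $p_e\le|u_e|\le\lambda x_e$ for every $e$. Hence, for every $X$,
\[
    (\Gamma_1+u)(X)-(\Gamma_1+u)(S)=\Gamma_1(X)-\sum_{e\in X\sd S}|u_e|\le0,
\]
with equality for $X=O$. Lemma~\ref{lem:move} thus applies to the stable pair $(\Gamma_1,\lambda\delta)$ and the vector $u$. It gives $\alpha\in B(\Gamma_1)$ and $u'=u+\alpha$. In the same way, $(\Gamma_2,\lambda\delta)$ and $v$ give $\beta\in B(\Gamma_2)$ and $v'=v+\beta$. Note that $\alpha+\beta\in B(\Gamma)$.

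By~(iii), $\|\delta+\alpha+\beta\|^2-\|\delta\|^2\ge\sum_e\Delta_e$, where
\[
    \Delta_e=(\delta_e+\alpha_e+\beta_e)^2-\delta_e^2
    -\tfrac1\lambda\bigl((u'_e)^2-u_e^2+(v'_e)^2-v_e^2\bigr).
\]
We bound each term, dropping the subscript $e$.

\emph{Elements outside $D$.} By~(ii), $a=\sigma\alpha$ and $b=\sigma\beta$ are nonnegative. Since $\sigma u=\sigma v=\lambda x$, the linear terms cancel, and
\[
    \Delta=(a+b)^2-\tfrac1\lambda(a^2+b^2)\ge0.
\]

\emph{Elements of $D$.} By~(i), $a=-\sigma u'$ and $b=-\sigma v'$ are nonnegative. Put $s=p+q$. Then $\sigma(\delta+\alpha+\beta)=-(s-x)-a-b$, and $s\ge N(p,q)=\lambda x\ge x$. Therefore
\[
    \Delta\ge(s-x)^2+a^2+b^2-x^2-\tfrac1\lambda(a^2+b^2-p^2-q^2)
    \ge s^2-2sx+\tfrac1\lambda(p^2+q^2).
\]
The equation $N(p,q)=\lambda x$ gives $2\lambda sx=s^2+p^2+q^2$. Hence $\Delta\ge(1-1/\lambda)s^2$.

All terms are thus nonnegative, and the term of an element of $D$ with $x_e>0$ is positive. This contradicts~\eqref{eq:maxnorm}, so $\lambda=1$.
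\end{proof}

\section*{AI Disclosure}

This paper, including its proofs, was produced by an AI system. The proofs have not been checked by a proof assistant.

\appendix

\section{Proofs for the Tight Submodular Bound}
\label{app:submodular}

This appendix completes Section~\ref{sec:submodular} by proving the reflection inequality.

\begin{proof}[Proof of Lemma~\ref{lem:reflection}]
Shift $\delta$ so that $\theta=0$. List $O\sd S$ as $d_1,\dots,d_m$ so that the numbers $r_i=|\delta_{d_i}|$ are nondecreasing. Put
\[
    O_i=S\sd\{d_1,\dots,d_i\},\qquad \gamma_i=\Gamma(O_i)-\Gamma(O_{i-1}).
\]
Then $\Gamma(O)=\sum_i\gamma_i$ and $\dist(O)=\sum_ir_i$. Let $w^i$ be obtained from $\delta$ by reversing the signs of the coordinates $d_1,\dots,d_i$. Note that $O_i$ is a $0$-level set of $w^i$.

For $w\in\R^E$, consider the Lov\'asz extension
\[
    L(w)=\int_{-\infty}^{\infty}\Gamma(\{w>\tau\})\,d\tau.
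\]
Since $\Gamma(\varnothing)=\Gamma(E)=0$, summation by parts gives $L(w)=w\cdot\alpha$, where $\alpha\in B(\Gamma)$ is the marginal vector of $\Gamma$ along an ordering by nonincreasing $w_e$. By Lemma~\ref{lem:levels}, $L(w^0)=L(\delta)=0$.

\paragraph{An upper bound from the norm.}
Write $L(w^i)=w^i\cdot\alpha$ with $\alpha\in B(\Gamma)$. We have $\|w^i\|=\|\delta\|$, so the Cauchy--Schwarz inequality and~\eqref{eq:maxnorm} give $w^i\cdot(\delta+\alpha)\le\|\delta\|^2$. Thus
\begin{equation}\label{eq:upper}
    L(w^i)\le\|\delta\|^2-w^i\cdot\delta=2\sum_{j\le i}r_j^2.
\end{equation}

\paragraph{A lower bound from submodularity.}
We claim that
\begin{equation}\label{eq:lower}
    L(w^i)-L(w^{i-1})\ge r_i\gamma_i.
\end{equation}
Write $d=d_i$ and $r=r_i$. The claim is trivial for $r=0$, so assume $r>0$. Put $A=O_i\setminus\{d\}$ and $T_\tau=\{w^i>\tau\}\setminus\{d\}$. Then $T_\tau\subseteq A$ for $\tau>0$, and $T_\tau\supseteq A$ for $\tau<0$. Only coordinates of absolute value at most $r$ have been reversed, so
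\[
    \{\delta>r\}\subseteq T_\tau\subseteq\{\delta\ge-r\}\setminus\{d\}
    \qquad\text{for }-r<\tau<r.
\]

If $d\notin S$, then its coordinate moves from $-r$ to $r$. Here $\gamma_i=\Gamma(d\mid A)$, and
\[
    L(w^i)-L(w^{i-1})=\int_{-r}^r\Gamma(d\mid T_\tau)\,d\tau.
\]
For $\tau>0$, submodularity shows that the integrand is at least $\gamma_i$. For $\tau<0$, it is at least $\Gamma(d\mid\{\delta\ge-r\}\setminus\{d\})$. This marginal is zero, since both sets involved are $(-r)$-level sets of $\delta$.

If $d\in S$, then its coordinate moves from $r$ to $-r$. Here $\gamma_i=-\Gamma(d\mid A)$, and
\[
    L(w^i)-L(w^{i-1})=\int_{-r}^r-\Gamma(d\mid T_\tau)\,d\tau.
\]
For $\tau<0$, the integrand is at least $\gamma_i$. For $\tau>0$, it is at least $-\Gamma(d\mid\{\delta>r\})$. This is zero, since both sets involved are $r$-level sets of $\delta$. This proves~\eqref{eq:lower} in both cases.

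\paragraph{Combining the scales.}
By~\eqref{eq:upper} and~\eqref{eq:lower},
\[
    Q_i:=\sum_{j\le i}r_j(\gamma_j-2r_j)\le0\qquad(i=0,\dots,m).
\]
If $r_j=0$, then $O_{j-1}$ and $O_j$ are $0$-level sets of $\delta$, so $\gamma_j=0$. In particular, we are done if all $r_j$ vanish. Otherwise let $\ell$ be the first index with $r_\ell>0$, so that $Q_{\ell-1}=0$. Then
\[
    \Gamma(O)-2\dist(O)=\sum_{i=\ell}^m\frac{Q_i-Q_{i-1}}{r_i}
    =\frac{Q_m}{r_m}+\sum_{i=\ell}^{m-1}\Bigl(\frac1{r_i}-\frac1{r_{i+1}}\Bigr)Q_i\le0.\qedhere
\]
\end{proof}

\section{Proofs for the Tight Gross Substitutes Bound}
\label{app:gs}

Appendix~\ref{app:facts} lists the known facts that we use. Appendices~\ref{app:stable} and~\ref{app:value} prove the two lemmas of Section~\ref{sec:prices}. Appendices~\ref{app:tight} and~\ref{app:move} prove the two lemmas of Section~\ref{sec:construct}.

\subsection{Properties of \texorpdfstring{\Mnat}{M-natural}-Concave Functions}
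\label{app:facts}

Directly from~\eqref{eq:exchange}, \Mnat-concavity is preserved by adding a constant or a modular function, by complementing the argument, and by fixing some elements to be in or out of the set. For real-valued \Mnat-concave functions $\varphi$ and $\psi$, we also use the following standard results~\cite{Mur03,Mur21}.
\begin{enumerate}
\item[(M1)] \emph{Augmentation.} If $|X|<|Y|$, then some $e\in Y\setminus X$ satisfies $\varphi(X)+\varphi(Y)\le\varphi(X+e)+\varphi(Y-e)$.
\item[(M2)] \emph{Local optimality.} A set maximizes $\varphi$ if it cannot be improved by adding one element, removing one element, or swapping one element for another.
\item[(M3)] \emph{Intersection theorem.} If $S$ maximizes $\varphi+\psi$, then there is a vector $\xi$ such that $S$ maximizes both $\varphi+\xi$ and $\psi-\xi$.
\end{enumerate}
A \emph{greedy ordering} repeatedly appends an element of largest marginal value. By~(M1) and induction, each of its prefixes maximizes $\varphi$ among the sets of that size. Its marginals $a_e$ are nonincreasing along the ordering. Hence, if $\varphi(\varnothing)=0$,
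\begin{equation}\label{eq:conjugate}
    \max_X\bigl(\varphi(X)-\tau|X|\bigr)=\sum_e(a_e-\tau)^+\qquad\text{for all }\tau\in\R,
\end{equation}
where $t^+=\max\{t,0\}$.

\subsection{Stability of Each Function}
\label{app:stable}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
Fix $i\in\{1,2\}$. Both $\Gamma_1$ and $\Gamma_2$ are nonnegative and vanish on $\varnothing$ and $E$, so $B(\Gamma_i)\subseteq B(\Gamma)$. Let $a$ be the marginal vector of $\Gamma_i+\delta$ along a greedy ordering. Then $a-\delta\in B(\Gamma_i)$. Thus $a(E)=\delta(E)$, and $\|a\|\le\|\delta\|$ by~\eqref{eq:maxnorm}.

Evaluating the left side of~\eqref{eq:conjugate} at $X=\{\delta>\tau\}$ shows that the continuous function
\[
    R(\tau)=\sum_e(a_e-\tau)^+-\sum_e(\delta_e-\tau)^+
\]
is nonnegative. Since $a(E)=\delta(E)$, its integral over $\R$ equals $\frac12(\|a\|^2-\|\delta\|^2)\le0$. Therefore $R$ vanishes everywhere. For every $X$ and every $\tau$-level set $Z$, identity~\eqref{eq:conjugate} now gives
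\[
    \Gamma_i(X)+\delta(X)-\tau|X|\le\sum_e(\delta_e-\tau)^+=\delta(Z)-\tau|Z|.
\]
Rearranging yields~\eqref{eq:stable}.
\end{proof}

\subsection{Comparing the Gap with the Prefix}
\label{app:value}

\begin{proof}[Proof of Lemma~\ref{lem:value}]
Here $\delta=y-z$ is not shifted. Either $\delta\ge0$ on $S$, or $\delta<0$ on $E\setminus S$. The mirrored instance has max-norm point $-\delta$, prefix $E\setminus S$, and gap function $X\mapsto\Gamma(E\setminus X)$. The claim for $E\setminus O$ in that instance is the same as the claim for $O$. We may therefore assume $\delta\ge0$ on $S$.

Let $P=\{\delta\ge0\}$. This is a prefix $S_m$ with $m\ge k$. Put $\varphi=\Gamma_1+\delta=h-z$. By Lemma~\ref{lem:stable}, each prefix $S_i$ maximizes $\varphi$ among the sets of size $i$, and $\varphi(S_i)=\delta(S_i)$.

Starting from $Y=O$, add one element to $Y$ for each $i=k+1,\dots,m$. At step $i$ we have $|Y|=i-1$, so~(M1) provides $e\in S_i\setminus Y$ with
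\[
    \varphi(Y+e)-\varphi(Y)\ge\varphi(S_i)-\varphi(S_i-e)\ge\delta(S_i)-\delta(S_{i-1}).
\]
The final set $Y\supseteq O$ satisfies $\varphi(Y)\ge\varphi(O)+\delta(P)-\delta(S)$.

On the other hand, monotonicity of $h$ and $z\ge0$ give
\[
    \varphi(Y)\le h(E)-z(O)=\delta(E)+z(E\setminus O)\le\delta(P)+\delta(O)+z(E\setminus O).
\]
The last step uses $\delta(E\setminus P)\le\delta(O)$, which holds because $E\setminus P$ is the set of negative coordinates. Combining the two bounds on $\varphi(Y)$, we obtain
\[
    \Gamma_1(O)=\varphi(O)-\delta(O)\le\delta(S)+z(E\setminus O).
\]
Finally, $\Gamma_2(O)\le g(E)-z(E\setminus O)$ by~\eqref{eq:split}. Adding gives $\Gamma(O)\le\delta(S)+f(\varnothing)=f(S)$.
\end{proof}

\subsection{Finding a Common Tight Set}
\label{app:tight}

\begin{proof}[Proof of Lemma~\ref{lem:tight}]
Call an element $e$ \emph{saturated} if $N(p_e,q_e)=\lambda x_e$. Among the valid pairs satisfying~\eqref{eq:lambda}, choose one with the fewest saturated elements. Let $T$ be the set of saturated elements, and let $T^+=\{e\in T:x_e>0\}$. Every element with $x_e=0$ has $p_e=q_e=0$ and belongs to $T$. Moreover, $T^+\ne\varnothing$, since otherwise the same pair would work for a smaller $\lambda\ge1$.

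Define the \Mnat-concave functions
\[
    \psi_1(X)=\Gamma_1(X)-p(X\sd S),\qquad
    \psi_2(X)=\Gamma_2(X)-q(X\sd S).
\]
They vanish at $S$, and validity means that both are nonpositive. A \emph{move} is a single element, or a pair with one element in $S$ and one outside $S$. By~(M2), validity only needs to be checked on the sets $S\sd M$ for moves $M$. A move is \emph{$p$-tight} if $\psi_1(S\sd M)=0$, and \emph{$q$-tight} if $\psi_2(S\sd M)=0$. If $p_e=0$, then $\{e\}$ is $p$-tight because $\Gamma_1\ge0$. The same holds for $q$.

\paragraph{Tight moves inside $T$.}
We claim that every $e\in T$ belongs to a $p$-tight move contained in $T$. Suppose that $e$ does not. Then $p_e>0$, and every $p$-tight move containing $e$ is a pair whose other element lies outside $T$. Decrease $p_e$ by a small $\eta>0$, and increase $p$ by $\eta$ on all of $E\setminus T$. For small enough $\eta$, every move still satisfies its constraint, and the elements outside $T$ remain unsaturated. Since $N$ is strictly increasing, $e$ becomes unsaturated as well. This contradicts the choice of the pair. Symmetrically, every $e\in T$ belongs to a $q$-tight move contained in $T$.

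\paragraph{A set that is tight for both functions.}
Restrict $\psi_1$ and $\psi_2$ to the sets $X$ with $X\sd S\subseteq T$. It suffices to find such a set $O$ for which $\psi_1(O)=\psi_2(O)=0$ and $O\sd S$ meets $T^+$. Suppose that there is none. Then, for small enough $\eta>0$, the set $S$ maximizes
\[
    \psi_1(X)+\psi_2(X)+\eta\,|(X\sd S)\cap T^+|
\]
on this family. The last term is a modular function plus a constant. By~(M3), there are vectors $a,b\in\R^T$ such that $S$ maximizes both $\psi_1(X)+a(X\sd S)$ and $\psi_2(X)+b(X\sd S)$ on the family, and
\[
    a_e+b_e=\begin{cases}\eta&\text{if }e\in T^+,\\0&\text{if }e\in T\setminus T^+.\end{cases}
\]
Thus $a(M)\le0$ for every $p$-tight move $M\subseteq T$, and $b(M)\le0$ for every $q$-tight move $M\subseteq T$. For $e\in T\setminus T^+$, the move $\{e\}$ is tight in both senses, so $a_e=b_e=0$.

Let $\mu$ be the largest entry of $a$ and $b$. Since $T^+\ne\varnothing$, we have $\mu>0$. By symmetry, assume $a_e=\mu$, and take a $p$-tight move $M\subseteq T$ containing $e$. As $a(M)\le0$, this move is a pair $\{e,e'\}$ with $a_{e'}\le-\mu$. Then $e'\in T^+$, and $b_{e'}=\eta-a_{e'}>\mu$. This contradicts the definition of $\mu$.
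\end{proof}

\subsection{Moving a Tight Set to the Front}
\label{app:move}

\begin{proof}[Proof of Lemma~\ref{lem:move}]
Put $\varphi=\Phi+u$ and $C=O\cap S$. We first construct an ordering of $O$ whose marginal vector $u'$ under $\varphi$ satisfies
\begin{equation}\label{eq:half}
    u'\ge0\text{ on }O,\qquad
    u'\ge u\text{ on }C,\qquad
    \sum_{e\in O}(u'_e)^2\ge\sum_{e\in S}u_e^2.
\end{equation}
We then order $E\setminus O$ by a symmetric argument.

\paragraph{Moving into a maximizer.}
Let $Y$ maximize $\varphi$, and let $X$ be any set. For $i\in X\setminus Y$, inequality~\eqref{eq:exchange} and the optimality of $Y$ give $j\in(Y\setminus X)\cup\{\bot\}$ with $\varphi(X-i+j)\ge\varphi(X)$. Repeating this step yields a set $X'$ with
\begin{equation}\label{eq:project}
    X\cap Y\subseteq X'\subseteq Y,\qquad |X'|\le|X|,\qquad\varphi(X')\ge\varphi(X).
\end{equation}
In particular, for $\tau\ge0$, the maximum
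\[
    V(\tau)=\max_{X\subseteq E}\bigl(\varphi(X)-\tau|X|\bigr)
\]
is attained by a subset of $S$, and also by a subset of $O$.

\paragraph{The ordering of $O$.}
List $C$ as $e_1,e_2,\dots$ by nonincreasing $w_e$. Define a tie-breaking vector by $t_{e_i}=2^{-i}$, and $t_e=0$ for $e\notin C$. Take a greedy ordering of $O$ for $\varphi+\varepsilon t$, where $\varepsilon>0$ is sufficiently small. Each prefix $X_\ell$ then maximizes $\varphi$ among the $\ell$-element subsets of $O$, and it maximizes $t$ among those maximizers. So the ordering is also greedy for $\varphi$ on $O$, and its marginals $u'$ under $\varphi$ are nonincreasing.

For $e\in O$, submodularity and the optimality of $O$ give $u'_e\ge\varphi(O)-\varphi(O-e)\ge0$. For $\tau\ge0$, identity~\eqref{eq:conjugate} on the ground set $O$ gives
\[
    \sum_{e\in O}(u'_e-\tau)^+=V(\tau)\ge\sum_{e\in S}(u_e-\tau)^+.
\]
The inequality follows by taking $X=\{e\in S:u_e>\tau\}$ and using $\Phi\ge0$. Since $u\ge0$ on $S$, integrating over $\tau\ge0$ proves the last part of~\eqref{eq:half}.

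\paragraph{Elements of $C$ do not lose value.}
Fix $e_i\in C$, and put $\tau=w_{e_i}=u_{e_i}\ge0$. The set $Z=\{e\in S:w_e\ge\tau\}$ is a $\tau$-level set of $w$. Among the subsets of $S$ attaining $V(\tau)$, choose $X$ to contain as many elements of $Z\cap C$ as possible.

Suppose that some $e\in Z\cap C$ is missing from $X$. By~\eqref{eq:exchange}, there is $j\in(X\setminus Z)\cup\{\bot\}$ with
\[
    \Phi(Z)+\Phi(X)\le\Phi(Z-e+j)+\Phi(X+e-j).
\]
Use the convention $w_\bot=u_\bot=\tau$. Stability gives $\Phi(Z)=0$ and $\Phi(Z-e+j)\le w_e-w_j$. We have $u_e=w_e$ because $e\in C$, and $u_j\le w_j$ because $j\in S\cup\{\bot\}$. Hence
\[
    \Phi(X+e-j)-\Phi(X)\ge w_j-w_e\ge u_j-u_e.
\]
Thus $X+e-j$ also attains $V(\tau)$. It is a subset of $S$ with more elements of $Z\cap C$, which is a contradiction.

It follows that $X\supseteq\{e_1,\dots,e_i\}$. Applying~\eqref{eq:project} with $Y=O$ gives a subset $X'\subseteq O$ that attains $V(\tau)$ and contains $e_1,\dots,e_i$. Let $\ell=|X'|$. The prefix $X_\ell$ also attains $V(\tau)$, and $t(X_\ell)\ge t(X')\ge1-2^{-i}$. Any set that misses one of $e_1,\dots,e_i$ has $t$-value less than $1-2^{-i}$, so $e_i\in X_\ell$. Since $X_\ell$ attains $V(\tau)$, its last marginal is at least $\tau$. The marginals are nonincreasing, so $u'_{e_i}\ge\tau=u_{e_i}$. This completes the proof of~\eqref{eq:half}.

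\paragraph{The ordering of $E\setminus O$.}
The hypotheses of the lemma also hold for the function $X\mapsto\Phi(E\setminus X)$, the vectors $-w$ and $-u$, and the sets $E\setminus S$ and $E\setminus O$. The corresponding function to be maximized is $X\mapsto\varphi(E\setminus X)-u(E)$. Apply the construction above to these data, reverse the resulting ordering of $E\setminus O$, and append it to the ordering of $O$. The marginals of $\varphi$ on the appended elements are the negatives of the marginals from that construction. By~\eqref{eq:half}, they satisfy
\[
    u'\le0\text{ on }E\setminus O,\qquad
    u'\le u\text{ on }E\setminus(O\cup S),\qquad
    \sum_{e\notin O}(u'_e)^2\ge\sum_{e\notin S}u_e^2.
\]
Now $\alpha=u'-u$ is the marginal vector of $\Phi$ along an ordering of $E$, so $\alpha\in B(\Phi)$. The last display and~\eqref{eq:half} give (i), (ii), and~(iii).
\end{proof}

\end{document}
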